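# A test exponent for the symbolic powers of an arbitrary space curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guardo, Harbourne and Van Tuyl proved that, for an arithmetically Cohen–Macaulay set of points in $\mathbb P^1\times\mathbb P^1$, the equality $I^{(3)}=I^3$ implies $I^{(m)}=I^m$ for all $m$. We extend this to every reduced curve in $\mathbb P^3$. The exponent $3$ is replaced by $3(3\lambda^2+5\lambda+1)^2$, where $\lambda$ is the length of the Hartshorne–Rao module. Dependence on $\lambda$ is unavoidable: for each $n\ge3$ there is a smooth irreducible curve with $I^{(m)}=I^m$ exactly when $m<n$. We also give eight points of $\mathbb P^1\times\mathbb P^1$ for which equality holds for $m\le3$ and fails for $m=4$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, let $R=k[\mathbb P^3]$, and let $\mathfrak m$ be the irrelevant ideal. A *curve* is a locally Cohen–Macaulay subscheme $C\subset\mathbb P^3$ of pure dimension one that is generically a complete intersection. Every reduced curve qualifies. Write $I$ for its saturated ideal, and put
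$$\lambda(C)=\sum_{j\in\mathbb Z}h^1(\mathcal I_C(j)).$$
This is the length of the Hartshorne–Rao module. It is a liaison invariant, and it vanishes exactly when $C$ is arithmetically Cohen–Macaulay (ACM). We write $\mu$ for the minimal number of generators and $\ell$ for the analytic spread at the maximal ideal. We abbreviate "locally a complete intersection" to lci.

### Previous results

A finite set $X\subset\mathbb P^1\times\mathbb P^1$ has the same ideal as an lci union of lines in $\mathbb P^3$.

* Guardo, Harbourne and Van Tuyl [GHV, Theorem 1.1], using work of Morey [Mo], proved that if $X$ is ACM, then $I^{(m)}=I^m$ for all $m$ if and only if $I^{(3)}=I^3$.
* Cooper, Fatabbi, Guardo, Lorenzini, Migliore, Nagel, Seceleanu, Szpond and Van Tuyl [C+, Theorem 1.1], building on Ulrich and Morey, treated all ACM lci subschemes of codimension two in $\mathbb P^n$. For these, equality for all $m$ is equivalent to $I^{(n)}=I^n$, and also to $\mu(I)\le n$. This settled the conjecture made in [GHV].
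* For an lci curve in $\mathbb P^3$ that need not be ACM, $\ell(I)\le3$ implies equality for all $m$. See Huckaba–Huneke [HH] and the recent generalization by Chardin–D'Cruz [CD]. The converse follows from the Burch–Brodmann inequality [B], but that argument does not say which power must be tested.

To my knowledge, no test exponent extending these results beyond the ACM liaison class was known.

### New results

Put
$$e(\lambda)=3(3\lambda^2+5\lambda+1)^2 .$$

**Theorem A.** *Let $C\subset\mathbb P^3$ be any curve, and suppose that $I$ is generated in degrees at most $d$. The following are equivalent.*

1. *$I^{(m)}=I^m$ for all $m\ge1$.*
2. *$I^{(m)}=I^m$ for one $m\ge e(\lambda(C))$.*
3. *$I^{(m)}=I^m$ for one $m\ge3d^2$.*
4. *$C$ is lci and $\ell(I)\le3$.*

The main new implication is (2)⇒(1). It gives one test exponent for a whole liaison class, independent of degree, genus and number of generators. Since $e(0)=3$, the theorem of [GHV] is a special case.

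Small exponents still suffice for arithmetically Buchsbaum curves, that is, curves whose Hartshorne–Rao module is killed by $\mathfrak m$.

**Theorem B.** *If $C$ is arithmetically Buchsbaum, $I^{(2)}=I^2$ and $I^{(3)}=I^3$, then $I^{(m)}=I^m$ for all $m$.*

No constant works for all curves.

**Theorem C.** *Let $k=\mathbb C$. For every $n\ge3$ there is a smooth irreducible curve $C\subset\mathbb P^3$ with $\lambda(C)<n^3/3$ such that $I^{(m)}=I^m$ if and only if $m<n$. For $n\ge5$ one can take $C$ of genus $3$ and degree $2n$.*

Thus any function that can replace $e$ in Theorem A exceeds $(3\lambda)^{1/3}$ for infinitely many $\lambda$. I do not claim that the quartic upper bound is optimal.

Huneke asked whether equality at the big height of an ideal forces equality for all powers. The counterexamples in [GHV] and [C+] are detected by an exponent smaller than the number of variables. Theorem C shows that no bound in terms of the number of variables exists, even for height two primes in four variables. It does not address the version of the question for one-dimensional primes [HKV].

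Finally, the exponent $3$ fails without the ACM hypothesis even in the original setting.

**Theorem D.** *There is a set of eight points in $\mathbb P^1\times\mathbb P^1$ with $I^{(2)}=I^2$, $I^{(3)}=I^3$ and $I^{(4)}\ne I^4$.*

The proof of Theorem A keeps the last map of the resolution of $I$ fixed and deforms the first map towards one of bounded degree. Counting generators shows that the generic member of this family has analytic spread at most three. That conclusion is witnessed by the quadratic relations of the fiber cone, and we show that these relations do not change in the family.

## 2. Local preliminaries

In this section $(A,\mathfrak n)$ is a regular local ring containing $k$, of dimension $n\in\{3,4\}$, with punctured spectrum $U$. Call an ideal $J$ *good* if, at every point of $U$, it is the unit ideal or is generated by a regular sequence of length two. Put $A(t)=A[t]_{\mathfrak nA[t]}$, a regular local ring of dimension $n$.

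For a bounded complex $F$ of finite free modules, let $S^mF$ be its $m$-th symmetric power, as in [W]. In characteristic zero this is a functorial direct summand of $F^{\otimes m}$. It commutes with base change and duals, and it preserves homotopy equivalences.

**Lemma 2.1.** *Let $F$ be a finite free resolution of a good ideal $J$. Then*
$$H^0_{\mathfrak n}(S^mF)=\ker(\operatorname{Sym}^mJ\to J^m),\qquad H^1_{\mathfrak n}(S^mF)\cong (J^m)^{\rm sat}/J^m .$$
*In particular, $J^m$ is saturated if and only if $H^{n-1}((S^mF)^*)=0$.*

*Proof.* At a point of $U$, the complex $F$ is homotopy equivalent to $\mathcal O$, or to the resolution $\mathcal O\to\mathcal O^2$ of a complete intersection $(g_1,g_2)$. The $m$-th symmetric power of the latter is the usual resolution $\mathcal O^m\to\mathcal O^{m+1}$ of $(g_1,g_2)^m$.

Hence $H_i(S^mF)$ has finite length for $i>0$, and $H_0(S^mF)=\operatorname{Sym}^mJ$ maps onto $J^m$ with kernel of finite length. The hypercohomology spectral sequence gives the two formulas. The last assertion is local duality. ∎

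**Lemma 2.2.** *Let $G$ be a bounded complex of finite free $A[t]$-modules. If $H^i(G/tG)=0$, then $H^i(G\otimes A(t))=0$.*

*Proof.* Multiplication by $t$ is surjective on $H^i(G)$. By Nakayama's lemma this module vanishes at $(\mathfrak n,t)$, hence also at $\mathfrak nA[t]$. ∎

The next two lemmas are essentially known. Compare [HU, Mo] for the first and [HH, P, CD] for the second. We include short proofs.

**Lemma 2.3.** *Let $J$ be good, with minimal resolution $0\to A^s\xrightarrow{\varphi}A^{s+1}\to J\to0$. If $J^m$ is saturated for some $m\ge n-1$, then $s\le n-2$.*

*Proof.* Suppose $s\ge n-1$. Choose a matrix $\psi$ over $k$ of the same size as $\varphi$ and of rank $s-n+1$. Over $A(t)$, the complex given by $\varphi+t\psi$ is homotopy equivalent to a minimal complex $G=[A(t)^{n-1}\to A(t)^n]$.

The complex $S^mG$ is minimal, and its last nonzero term is in degree $n-1$. Hence $H^{n-1}((S^mG)^*)\ne0$. This contradicts Lemmas 2.1 and 2.2. ∎

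**Lemma 2.4.** *Let $n=4$, and let $J$ be a good saturated proper ideal with $\ell(J)\le3$. Then all powers of $J$ are saturated, and $J^2=J_0J$ for some ideal $J_0\subseteq J$ generated by three elements.*

*Proof.* Choose a reduction $J_0$ generated by three elements. It agrees with $J$ on $U$, since a complete intersection has no proper reduction. Let $V=A^3$ and $\mathcal E=\ker(V\otimes\mathcal O_U\to\widetilde J)$. This is a rank two bundle with trivial determinant, and $H^1(U,\mathcal E)=J/J_0$.

For $m\ge2$, the local argument of Lemma 2.1 gives an exact sequence on $U$:
$$0\to S^{m-2}V\otimes\mathcal O_U\to S^{m-1}V\otimes\mathcal E\to S^mV\otimes\mathcal O_U\to\widetilde J^{\,m}\to0 .$$
Since $H^1(U,\mathcal O_U)=H^2(U,\mathcal O_U)=0$, the multiplication map
$$S^{m-1}V\otimes J/J_0\to(J^m)^{\rm sat}/J_0^m$$
is surjective. Thus $(J^m)^{\rm sat}=J_0^{m-1}J$. ∎

We also need two obstructions to the saturation of the square.

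**Lemma 2.5.** *Let $n=4$, and let $J$ be good with free resolution $0\to F_2\xrightarrow{\partial}F_1\to F_0$, where $F_2\neq0$ and $\partial$ has entries in $\mathfrak n$. Write $\delta:G_1\to G_0$ for $\partial^*:F_1^*\to F_2^*$. Then $J^2$ is not saturated in either of the following cases.*

(a) *Some basis of $G_1$ contains an element $z$ such that $\delta z=0$ and every element of the image of $F_0^*$ has $z$-coordinate in $\mathfrak n$.*

(b) *$\delta=\delta'\oplus\delta''$, where $P'=\operatorname{coker}\delta'$ and $P''=\operatorname{coker}\delta''$ are both nonzero.*

*Proof.* The module $H^3((S^2F)^*)$ is the homology of
$$\textstyle\bigwedge^2G_1\oplus(F_0^*\otimes G_0)\longrightarrow G_1\otimes G_0\longrightarrow S^2G_0 .$$
By Lemma 2.1 we must show that it is nonzero.

In case (a), let $y$ be a basis element of $G_0$. Then $z\otimes y$ is a cycle, while every boundary has its $z\otimes y$-coordinate in $\mathfrak n$.

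In case (b), project $G_1\otimes G_0$ onto $(G_1'\otimes G_0'')\oplus(G_1''\otimes G_0')$. Cycles map onto the $1$-cycles of the tensor product of $\delta'$ and $\delta''$. The image of $F_0^*$ lies in $\ker\delta'\oplus\ker\delta''$, so the projection induces a surjection
$$H^3((S^2F)^*)\to\operatorname{Tor}_1^A(P',P'').$$
Since $J$ is good, $P'\oplus P''=\operatorname{Ext}^2(J,A)$ has finite length. Therefore $\operatorname{Tor}_4^A(P',P'')\ne0$. Over $A$, the vanishing of $\operatorname{Tor}_1$ forces the vanishing of all higher Tor modules [A]. Hence $\operatorname{Tor}_1^A(P',P'')\ne0$. ∎

## 3. Deforming the first syzygies

From now on $A=R_{\mathfrak m}$. We use the description of curves by sections of a fixed bundle that is familiar from liaison theory [LR].

Fix an injective map $\partial:F_2\to F_1$ of graded free $R$-modules. Assume that $F_2\ne0$, that $\partial$ has entries in $\mathfrak m$, and that $P=\operatorname{coker}\partial^*$ has finite length. Put
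$$N=\operatorname{coker}\partial,\qquad E=N^*=\ker\partial^*,\qquad r=\operatorname{rank}N .$$
The module $N$ is locally free away from $\mathfrak m$. Fix a graded isomorphism $(\bigwedge^rE)^{**}\cong R(c)$.

A map $\varphi:N\to R^{r+1}$ is a tuple $(\varphi_0,\dots,\varphi_r)$ of elements of $E$. Let $I(\varphi)$ be the ideal generated by the signed wedge products of $r$ of its components.

Call $\varphi$ *admissible* if it has rank at least $r-1$ at every point of $U$, and rank $r$ outside a subset of codimension at least two. Locally on $U$, such a map is the sum of an identity map and a map $\mathcal O\to\mathcal O^2$ whose entries generate the unit ideal or form a regular sequence. Thus $\varphi$ is injective, and $\operatorname{coker}\varphi\to I(\varphi)$ is an isomorphism on $U$. Since $\operatorname{coker}\varphi$ has depth two, we obtain over $A$ a resolution
$$0\to F_2\to F_1\to A^{r+1}\to I(\varphi)\to0 .$$
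In particular, $I(\varphi)$ is good, saturated and of height two. The same definitions and remarks apply over $A(t)$.

The minimal resolution of an lci curve that is not ACM has this form, with $I=I(\varphi)$.

**Lemma 3.1.** *Suppose that $E$ is generated in degrees at most $b$.*

(a) *A tuple of $r+1$ general elements of $E_b$ is admissible.*

(b) *Suppose that $\varphi$ comes from the minimal graded resolution of an lci curve. Replacing any of its components by general elements of $E_b$ gives an admissible map.*

*Proof.* Let $q\ge1$ be the number of general elements used. For $p\in\mathbb P^3$, let $K_p$ be the common kernel of the retained components in the fiber of $\widetilde N$ at $p$. Put $Y_i=\{p:\dim K_p=i\}$. We claim that
$$Y_i=\varnothing\ \ (i>q+1),\qquad\dim Y_{q+1}\le1,\qquad\dim Y_q\le2 .$$
In (a) this is clear, as $Y_{q-1}=\mathbb P^3$. In (b), the first two statements follow from admissibility of $\varphi$. The third holds because any $r$ components of $\varphi$ are generically independent: their wedge product is a minimal generator of $I$.

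Since $E_b$ generates $\widetilde E(b)$, the $q$ new sections can restrict to any $q\times i$ matrix on $K_p$, for $p\in Y_i$. For $j=1,2$, the matrices with kernel of dimension at least $j$ form a set that is empty or has codimension $j(q-i+j)$. Count dimensions in the incidence variety over each $Y_i$. For general sections, the locus with $j=2$ is empty, and the locus with $j=1$ has dimension at most one. ∎

**Lemma 3.2.** *Suppose that $F_i$ is generated in degrees at most $i$ for $i=1,2$. Let $\psi$ be admissible, with $\psi_i\in E_{a_i}$ and $0\le a_i\le b$. Then $\operatorname{reg}I(\psi)\le(r+1)b+r$.*

*Proof.* Put $\rho=c+\sum a_i$. The $i$-th generator of $I(\psi)$ has degree $\rho-a_i$. So
$$0\to F_2\to F_1\to\textstyle\bigoplus_i R(a_i)$$
is a graded resolution of $I(\psi)(\rho)$, and $\operatorname{reg}I(\psi)\le\rho$. The bundle $\widetilde N(1)$ is globally generated, so its first Chern class $r-c$ is nonnegative. ∎

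We will use the following count. Let $\mathfrak a$ be a homogeneous ideal in three variables, generated in degrees at most $D$. It has at most $\dim\mathfrak a_j-\dim\mathfrak a_{j-1}$ minimal generators of degree $j$. Hence
$$\mu(\mathfrak a)\le\binom{D+2}{2}.\tag{3.1}$$
On the other hand, $\ell(J)=4$ implies $\mu(J^m)\ge\binom{m+3}3$, by Noether normalization of the fiber cone. Since $\binom{m\rho+2}2\le\rho^2\binom{m+2}2$ for $\rho\geq1$, an ideal $J$ of $A$ or $A(t)$ satisfies
$$\mu(J^m)\le\binom{m\rho+2}2\ \text{ for some }m\ge3\rho^2\quad\Longrightarrow\quad\ell(J)\le3.\tag{3.2}$$

**Proposition 3.3.** *Let $\varphi$ and $\psi$ be admissible. Suppose that $\psi$ has homogeneous components, that $\operatorname{reg}I(\psi)\le\rho$, and that $I(\varphi)^mA$ is saturated for some $m\ge3\rho^2$. Then*
$$\theta=(1-t)\varphi+t\psi$$
*is admissible over $A(t)$, and $J=I(\theta)A(t)$ has $\ell(J)\le3$.*

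*Proof.* Let $\mathcal J=I(\theta)\subseteq A[t]$. Let $u$ be $t$ or $t-1$, and consider a prime $\mathfrak q=(\mathfrak p,u)$ with $\mathfrak p\in U$. By admissibility of $\varphi$ and $\psi$, the map $\theta$ has rank at least $r-1$ at $\mathfrak q$. Moreover,
$$\mathcal J_{\mathfrak q}=(1),\quad\text{or}\quad\mathcal J_{\mathfrak q}=(g_1,g_2)\text{ with }u,g_1,g_2\text{ a regular sequence.}\tag{3.3}$$
By the principal ideal theorem, every prime properly contained in $\mathfrak mA[t]$ lies in such a $\mathfrak q$ with $u=t$. Thus $\theta$ is admissible over $A(t)$.

*Using the fiber $t=0$.* By Lemmas 2.1 and 2.2, $J^m$ is saturated. Choose a linear form $x\in R$ that is a nonzerodivisor on both $A(t)/J^m$ and $R/I(\psi)$. Let a bar denote reduction modulo $x$. Then $J^m/xJ^m\cong\bar J^m$, so $\mu(J^m)=\mu(\bar J^m)$.

*Using the fiber $t=1$.* Put
$$B=\bar A[t]_{(\mathfrak m,t-1)},\qquad\mathcal K=\mathcal J^mB:(t-1)^\infty ,$$
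and let $K$ be the image of $\mathcal K$ in $B/(t-1)=\bar A$. The ideal $\bar J^m$ is a localization of $\mathcal K$. Also $K\cong\mathcal K/(t-1)\mathcal K$, because $t-1$ is a nonzerodivisor on $B/\mathcal K$. Therefore
$$\mu(J^m)\le\mu(\mathcal K)=\mu(K).$$

Let $\mathfrak b=I(\psi)\bar R$. Consider a nonmaximal prime of $B$ containing $t-1$ and $\mathcal J$. By (3.3) and the choice of $x$, the sequence $t-1,g_1,g_2$ remains regular in the localization of $B$ at this prime. So $t-1$ is regular modulo $(g_1,g_2)^m$, and $\mathcal K$ agrees with $\mathcal J^mB$ there. It follows that
$$\mathfrak b^m\bar A\subseteq K\subseteq(\mathfrak b^m)^{\rm sat}\bar A .$$

We have $\dim\bar R/\mathfrak b=1$ and $\operatorname{reg}\mathfrak b\le\rho$. For any homogeneous ideal with $\dim\bar R/\mathfrak b\le1$, one has $\operatorname{reg}\mathfrak b^m\le m\operatorname{reg}\mathfrak b$ [Ch, GGP]. Hence $\mathfrak b^m$ is generated in degrees at most $m\rho$ and agrees with its saturation in degrees at least $m\rho$.

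The ideal $K^*$ of lowest-degree forms of $K$ lies between $\mathfrak b^m$ and its saturation. So it too is generated in degrees at most $m\rho$. By (3.1),
$$\mu(J^m)\le\mu(K)\le\mu(K^*)\le\binom{m\rho+2}2 .$$
Now apply (3.2). ∎

Analytic spread can increase under specialization, so we need a way to return from $\theta$ to $\varphi$.

Suppose that $E\subseteq\mathfrak mF_1^*$. Then the resolution attached to any admissible $\theta$ over $A(t)$ is minimal. The fiber cone of $I(\theta)$ is a quotient of $k(t)[T_0,\dots,T_r]$. Let $Q(\theta)$ be the space of quadrics in its defining ideal.

**Proposition 3.4.** *If $E\subseteq\mathfrak mF_1^*$, then $Q(\theta)$ depends only on the classes of $\theta_0,\dots,\theta_r$ in $(E/\mathfrak mE)\otimes_kk(t)$.*

*Proof.* Work over $A(t)$, with maximal ideal $\mathfrak n$. For any map $\alpha:N\to L$ to a finite free module, consider the minimal complex
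$$F(\alpha)=[F_2\to F_1\to L]$$
and its quotient $F^+=[F_2\to F_1\to0]$.

The kernel of $S^2F(\alpha)\to S^2F^+$ is the free complex
$$[L\otimes F_2\to L\otimes F_1\to S^2L].$$
It has length two and the ring has depth four, so its $H^0_{\mathfrak n}$ and $H^1_{\mathfrak n}$ vanish. Hence
$$H^0_{\mathfrak n}(S^2F(\alpha))\xrightarrow{\ \sim\ }H^0_{\mathfrak n}(S^2F^+).\tag{3.4}$$

Define $Q(\alpha)$ to be the image of
$$H^0_{\mathfrak n}(S^2F(\alpha))\to H_0(S^2F(\alpha))\to S^2(L/\mathfrak nL).$$
By Lemma 2.1, this agrees with the earlier definition when $\alpha$ is admissible.

A map $h:L\to L'$ induces a map $F(\alpha)\to F(h\alpha)$ over the identity of $F^+$. By (3.4),
$$Q(h\alpha)=S^2(h\bmod\mathfrak n)\big(Q(\alpha)\big).$$
Now take $\alpha$ to be the map whose components are a minimal generating set of $E$. Every $\theta$ can be written as $h\alpha$, and $h\bmod\mathfrak n$ is determined by the classes of the $\theta_i$. ∎

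## 4. Proofs of Theorems A and B

### Proof of Theorem A

If $C$ is lci, then $IA$ is good and $I^{(m)}=(I^m)^{\rm sat}$. So (4)⇒(1) is Lemma 2.4. Clearly (1) implies (2) and (3).

Suppose that $I^{(m)}=I^m$ for some $m\ge2$, and let $\mathfrak p$ be the homogeneous prime of a closed point of $C$. In the three-dimensional ring $R_{\mathfrak p}$, the ideal $I_{\mathfrak p}$ is good and perfect, and its $m$-th power is saturated. By Lemma 2.3 it is a complete intersection. Thus $C$ is lci. It remains to deduce $\ell(I)\le3$ from (2) or from (3).

Assume (3). Reduction modulo a general linear form preserves $\mu(I^m)$, since $I^m$ is saturated. So (3.1) and (3.2) apply with $\rho=d$.

Assume (2), and put $\lambda=\lambda(C)$. If $\lambda=0$, Lemma 2.3 gives $\mu(I)\le3$, and we are done. Suppose $\lambda>0$, and put
$$\rho=3\lambda^2+5\lambda+1,$$
so that $m\ge3\rho^2$.

Take $\partial$ and $\varphi$ from the minimal resolution of $I$. By local duality, $P=\operatorname{Ext}^2_R(I,R)$ has length $\lambda$. The map $\partial^*$ is the direct sum of a minimal presentation of $P$ and a map $R^s\to0$. Correspondingly, $N=N'\oplus R^s$.

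Let $r'=\operatorname{rank}N'$. The horseshoe lemma, applied to a composition series, gives a presentation $R^{4\lambda}\to R^\lambda$ of $P$. Its kernel has rank $3\lambda$ and has $N'^*$ as a direct summand. Hence $r'\le3\lambda$.

Say that $P$ has a *gap* if $P_j=0$ for some $j$ lying between two degrees in which $P$ is nonzero. In that case $P=P_{<j}\oplus P_{>j}$, and the minimal presentation splits accordingly.

By shifting such summands separately, we regrade $\partial$ so that $P$ is concentrated in degrees $-2,\dots,\lambda-3$. We give the generators of $R^s\subseteq F_1^*$ degree $-1$. In this grading:

* $F_i$ is generated in degrees at most $i$, for $i=1,2$;
* $E$ is generated in degrees at most $\lambda-1$, because $\operatorname{reg}P\le\lambda-3$.

The map $\varphi$ may no longer be homogeneous, but Proposition 3.3 does not require it to be.

**Step 1: $s=0$ and $P$ has no gap.**

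If $s=0$, let $\psi$ consist of $r'+1$ general elements of $E_\lambda$. If $s>0$, let $\psi=\psi'\oplus\mathrm{id}_{R^{s-1}}$, where $\psi':N'\oplus R\to R^{r'+2}$ has general components of degree $\lambda$. In the second case $I(\psi)=I(\psi')$.

By Lemmas 3.1(a) and 3.2, applied to $\psi$ or to $\psi'$, the map $\psi$ is admissible and
$$\operatorname{reg}I(\psi)\le(r'+2)\lambda+r'+1\le\rho .$$
Put $\theta=(1-t)\varphi+t\psi$. By Proposition 3.3 and Lemma 2.4, $I(\theta)^2A(t)$ is saturated. Lemma 2.5(b) now excludes a gap.

Suppose $s>0$, and let $z\in F_1^*$ generate the first summand of $R^s$. The $z$-coordinates of the $\varphi_i$ lie in $\mathfrak m$ by minimality. Those of the $\psi_i$ are zero or are forms of degree $\lambda+1$. So Lemma 2.5(a) applies to $\theta$, a contradiction.

**Step 2: $\ell(I)\le3$.**

By Step 1, the regrading was only an overall shift, so $\varphi$ is homogeneous. Also $E\subseteq\mathfrak mF_1^*$, so all the $\varphi_i$ have nonnegative degree.

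Define a new $\psi$ by replacing each $\varphi_i$ of degree greater than $\lambda$ by a general element of $E_\lambda$. By Lemmas 3.1(b) and 3.2, $\psi$ is admissible and $\operatorname{reg}I(\psi)\le\rho$. Put $\theta=(1-t)\varphi+t\psi$ and $J=I(\theta)A(t)$.

By Proposition 3.3 and Lemma 2.4, $J^2=J_0J$ with $J_0$ generated by three elements. Thus $Q(\theta)$ and the multiples of three linear forms span all quadrics. Hence
$$\dim k(t)[T_0,\dots,T_r]/(Q(\theta))\le3 .$$

Every element of $E$ of degree at least $\lambda$ lies in $\mathfrak mE$. Therefore $\theta_i\equiv\varphi_i$ modulo $\mathfrak mE\otimes A(t)$ for every $i$. Proposition 3.4 gives $Q(\theta)=Q(\varphi)$. So the fiber cone of $IA(t)$ is a quotient of the ring displayed above, and $\ell(I)=\ell(IA(t))\le3$. ∎

### Proof of Theorem B

By Theorem A we may assume that $C$ is not ACM. As above, $C$ is lci. The module $P$ is a direct sum of copies of $k$, and $I^2$ is saturated. So Lemma 2.5 gives $P\cong k$ and $s=0$.

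Thus $I=(f_0,\dots,f_3)$, and $F_1^*\to F_2^*$ is the first map of the Koszul complex $(\bigwedge R^4,\kappa)$ on the variables. Write $\varphi_i=\kappa\beta_i$ with $\beta_i\in\bigwedge^2R^4$.

The complex $(S^3F)^*$ is the cubic part of $R[Y_0,\dots,Y_3,y]\otimes\bigwedge R^4$, with differential
$$dY_i=\kappa\beta_i,\qquad d\omega=y\,\kappa\omega\ \ \ (\omega\in\textstyle\bigwedge R^4),\qquad dy=0 .$$
Let $\varepsilon$ generate $\bigwedge^4R^4$. Since $I^3$ is saturated, Lemma 2.1 shows that the cycle $\kappa\varepsilon$ is a boundary. Write
$$\kappa\varepsilon=d\Big(\sum_i Y_i\alpha_i+\tfrac12y\sum_{i,j} q_{ij}Y_iY_j\Big),\qquad\alpha_i\in\textstyle\bigwedge^2R^4,\quad q_{ij}=q_{ji}\in R.$$
The coefficient of $yY_i$ gives $\alpha_i=-\sum_jq_{ij}\beta_j+\kappa\gamma_i$ for some $\gamma_i$. The remaining terms then give
$$\kappa\varepsilon=-\tfrac12\kappa\Big(\sum_{i,j} q_{ij}\beta_i\wedge\beta_j\Big)+\sum_i\kappa\beta_i\wedge\kappa\gamma_i .$$
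The left side is nonzero modulo $\mathfrak m^2$. Hence some $\beta_i\wedge\beta_j$ is nonzero modulo $\mathfrak m$.

Finally, $\sum f_i\varphi_i=0$ gives $\sum f_i\beta_i=\kappa\gamma$ for some $\gamma\in\bigwedge^3R^4$. Therefore
$$\sum_{i,j} f_if_j\,\beta_i\wedge\beta_j=\kappa(\gamma\wedge\kappa\gamma)=0 .$$
This is a nontrivial quadratic relation among the four generators of the fiber cone. So $\ell(I)\le3$, and Lemma 2.4 finishes the proof. ∎

## 5. Curves on quartic surfaces

Both remaining theorems use the following criterion.

**Lemma 5.1.** *Let $\Sigma=V(\Phi)$ be a smooth quartic with hyperplane class $H$, and let $C\subset\Sigma$ be a reduced curve. Suppose that $D\sim qH-C$ is base point free and $H^0(D-H)=0$. Let $m\ge2$, and assume that:*

(i) *$I^{(m-1)}=I^{m-1}$;*

(ii) *$S^mH^0(D)\to H^0(mD)$ is surjective;*

(iii) *every form in $I^{(m)}$ of degree less than $mq$ vanishes on $\Sigma$.*

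*Then $I^{(m)}=I^m$.*

*Proof.* Restriction to $\Sigma$ sends $(I^{(m)})_{mq+j}$ to $H^0(mD+jH)$. Its kernel is $\Phi I^{(m-1)}$, because $\Phi$ has order one along each component of $C$. By (i), this kernel lies in $I^m$.

It therefore suffices to show that $I^m$ and $I^{(m)}$ have the same image. Note that $I$ maps onto $\bigoplus_jH^0(D+jH)$, since $\Sigma$ is projectively normal. The cases $j<0$ and $j=0$ follow from (iii) and (ii).

For $j\ge1$, it is enough to show that
$$H^0(D)\otimes H^0((i-1)D+jH)\to H^0(iD+jH)$$
is surjective for all $i\ge2$. By the Koszul complex of $H^0(D)\otimes\mathcal O_\Sigma\to\mathcal O_\Sigma(D)$, this follows from
$$H^1((i-2)D+jH)=0,\qquad H^2((i-3)D+jH)=0 .$$
The first is Kodaira vanishing. The second group is dual to $H^0((3-i)D-jH)$. This vanishes for $i\ge3$ by degree, and for $i=2$ by hypothesis. ∎

### Proof of Theorem C

The use of quartic K3 surfaces to construct space curves with unusual powers goes back to Cutkosky [Cu]. Lattices like the one below were used by Oguiso [O] for a different purpose.

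Every even lattice of signature $(1,1)$ is the Picard lattice of a complex projective K3 surface [Mr, Corollary 2.9]. Choose $\Sigma$ with
$$\operatorname{Pic}\Sigma=\mathbb ZH\oplus\mathbb ZD,\qquad H^2=D^2=4,\qquad H\cdot D=2n .$$
Then $(aH+bD)^2=4(a^2+nab+b^2)$. No nonzero class has square $-2$, $0$ or $2$, since $n^2-4$ is not a square.

After changing the signs of both generators if necessary, it follows that a nonzero class is effective exactly when it has positive square and positive intersection with $H$. All such classes are ample.

By Saint-Donat [SD], an ample class of square at least $4$ is very ample and normally generated, provided the surface has no elliptic curve and no class of square $2$. In particular, $H$ embeds $\Sigma$ as a smooth quartic, and $D$ is very ample and normally generated.

Put $q=\max(n,5)$. The class $qH-D$ is very ample. Let $C$ be a smooth irreducible member of it. For $n\ge5$ we have $C\cdot H=2n$ and $C^2=4$, so $C$ has genus $3$.

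For $m\ge1$ we have $(mD-H)^2=4(m^2-nm+1)$ and $(mD-H)\cdot H>0$. Therefore
$$H^0(mD-H)\ne0\iff m\ge n.\tag{5.1}$$
By (5.1), Lemma 5.1 and induction, $I^{(m)}=I^m$ for all $m<n$.

Now let $m\ge n$. We use the exact sequences
$$0\to\mathcal I_C^{\,j-1}(-4)\to\mathcal I_C^{\,j}\to\mathcal O_\Sigma(-jC)\to0\qquad(j\ge1).\tag{5.2}$$
They filter $\mathcal I_C^{\,m-1}(mq-5)$ with factors a line bundle on $\mathbb P^3$ and the sheaves
$$\mathcal O_\Sigma\big((m-i)D+(i(q-4)-1)H\big),\qquad1\le i\le m-1 .$$
The latter are ample because $q\ge5$. Hence $H^1(\mathcal I_C^{\,m-1}(mq-5))=0$.

By (5.2), a nonzero section of $mD-H$ therefore lifts to a form of degree $mq-1$ in $I^{(m)}$. This form is not in $I^m$. Indeed, $H^0(D-H)=0$ implies that every form in $I^m$ of degree less than $mq$ vanishes on $\Sigma$.

Finally, (5.2) with $j=1$ gives $\lambda(C)=\sum_ih^1(D-iH)$. The class $D-iH$ is ample for $i\le0$ and anti-ample for $i\ge n$, so these terms vanish. For $0<i<n$ it has $h^0=h^2=0$. Riemann–Roch gives
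$$\lambda(C)=\sum_{i=1}^{n-1}\big(2i(n-i)-4\big)=\frac{n^3-n}3-4(n-1)<\frac{n^3}{3}.\qquad∎$$

## 6. Eight points: proof of Theorem D

Write $R=k[x_0,x_1,y_0,y_1]$. Choose four pairwise independent linear forms $h_1,\dots,h_4$ in $x_0,x_1$, and four such forms $v_1,\dots,v_4$ in $y_0,y_1$. Let $ij$ denote the point $h_i=v_j=0$ of $\mathbb P^1\times\mathbb P^1$, and let $L_{ij}$ be the corresponding line of $\mathbb P^3$. Put
$$X=\{12,\,21,\,24,\,33,\,34,\,42,\,43,\,44\},\qquad C=\bigcup_{ij\in X}L_{ij}.$$
The index set is symmetric under $ij\leftrightarrow ji$.

Let $\Gamma$ be a nonzero form of bidegree $(1,1)$ through $12,21,33$, and let $\Gamma'$ be one through $12,21,34$. The form $\Gamma$ is irreducible, since no two of its three points share a ruling.

**Step 1: $I^{(m)}$ has no nonzero form of degree less than $4m$, for $m\le3$.**

Since $h_1h_2h_3h_4\in I$, it suffices to show that $(I^{(3)})_{11}=0$. The argument uses only the index set. So by symmetry we may consider a nonzero form in $I^{(3)}$ of bidegree $(a,11-a)$ with $a\le5$.

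We use Bézout's theorem as follows. A form of bidegree $(a,b)$ is divisible by $h_i$ if its prescribed multiplicities along $h_i=0$ add up to more than $b$. It is divisible by $v_j$ if those along $v_j=0$ add up to more than $a$. Dividing lowers the positive multiplicities on that ruling by one.

If $a\le1$, the form is divisible by $v_1^2(v_2v_3v_4)^3$, and so is a scalar multiple of it. But this has order only two at $21$.

If $2\le a\le5$, we can divide successively by $v_4,v_4,v_2,v_3$. The quotient has bidegree $(a,7-a)$. Its multiplicities are at least $(2,3,1,2,1,2,2,1)$, in the order in which $X$ is listed. The following further factors are then forced, from left to right.

| $a$ | successive factors | sums of multiplicities | remaining bidegree |
|---|---|---|---|
| 5 | $h_4,h_2,h_3,v_2,h_2,v_3$ | $5,4,3,3,2,2$ | $(1,0)$ |
| 4 | $h_4,h_2,v_2,v_3,h_2,h_3$ | $5,4,3,3,2,2$ | $(0,1)$ |
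| 3 | $v_2,v_3,h_2,h_4,v_1,h_3$ | $4,4,4,3,2,2$ | $(0,1)$ |
| 2 | $v_2,v_3,v_4,v_1,h_2,h_4$ | $4,4,3,3,2,2$ | $(0,1)$ |

In every case the remaining linear form must vanish at both $12$ and $21$, which is impossible.

**Step 2: $I^{(4)}\ne I^4$.**

The form
$$h_2^2\,h_3\,h_4^2\,v_2^2\,v_3^2\,v_4^2\,\Gamma\,\Gamma'$$
has degree $15$ and order at least four at each point of $X$. By Step 1, $I^4$ has no nonzero form of degree less than $16$.

**Step 3: five quartics generate $\mathcal I_C$.**

The following forms lie in $I$:
$$u_0=v_1v_2v_3v_4,\quad u_1=h_2v_2v_3v_4,\quad u_2=h_4v_4\Gamma,\quad u_3=h_2h_3h_4v_2,\quad u_4=h_1h_2h_3h_4 .$$
The forms $u_0,u_4$ define the reduced union of the sixteen lines $L_{ij}$. These lines are pairwise disjoint away from the two axes $x_0=x_1=0$ and $y_0=y_1=0$.

Away from the axes, the other three forms remove the eight unwanted lines:

* $u_1$ is nonzero at $11,31,41$;
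* $u_3$ is nonzero at $13,14$;
* $u_2$ is nonzero at $22,23,32$.

At the point $h_i=y_0=y_1=0$, the ideal of $C$ is $(h_i,\prod_{j:\,ij\in X}v_j)$. Here $u_4$ is a unit times $h_i$. Modulo $h_i$, the product is a unit times $u_3,u_2,u_2,u_1$ for $i=1,2,3,4$ respectively. The other axis is symmetric.

**Step 4: $I^{(2)}=I^2$ and $I^{(3)}=I^3$.**

Put $\Phi=u_0+u_4$. The quartic $\Sigma=V(\Phi)$ is smooth, because $u_0$ and $u_4$ are binary forms with distinct roots. Let $D$ be the sum of the eight lines $L_{ij}$ with $ij\notin X$. Then $D\sim4H-C$. It is base point free by Step 3, and $H^0(D-H)=0$ by Step 1.

Exactly ten pairs of lines in $D$ meet, so $D^2=-16+20=4$. Riemann–Roch and Kawamata–Viehweg vanishing give
$$h^0(D)=4,\qquad h^0(2D)=10,\qquad h^0(3D)=20 .$$
In particular, $u_0,\dots,u_4$ is a basis of $I_4$.

We claim that the fifteen products $u_iu_j$ are linearly independent. Since $u_i$ has bidegree $(i,4-i)$, it suffices to compare products with the same value of $i+j$.

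* For $i+j\in\{0,1,7,8\}$ there is only one product.
* For $i+j\in\{2,3,5,6\}$ there are two, and exactly one of them is divisible by $\Gamma$.
* For $i+j=4$ the products are $u_2^2$, $u_1u_3$ and $u_0u_4$. Only the last two are divisible by $h_2$, and only the last is divisible by $h_1$.

This proves the claim.

The image of the morphism $\Sigma\to\mathbb P^3$ defined by $|D|$ is a nondegenerate surface whose degree divides $4$. Suppose it were a quadric. Then a nonzero quadratic polynomial in $u_0,\dots,u_3$ would lie in $(\Phi)\cap I^{(2)}=\Phi I$. It would equal $(u_0+u_4)$ times a linear combination of the $u_i$, contradicting the claim.

So the image is an irreducible quartic, and $S^mH^0(D)\to H^0(mD)$ is injective for $m=2,3$. Comparing dimensions, it is bijective. Together with Step 1, this verifies the hypotheses of Lemma 5.1 with $q=4$, first for $m=2$ and then for $m=3$. ∎
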